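\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4}

\begin{document}

\title{Pauli Principle and Equation of State in the Holographic Mean-Field Theory of Baryons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the holographic mean-field theory of baryons with a Fermi sea in every radial band. When the states are built from the positive-energy baryon modes, we prove that the mean field exists and is unique at every density, and that the equation of state is thermodynamically stable. For the unprojected Dirac equation we prove the same below an explicit density. In the Sakai-Sugimoto model we determine the leading correction to the classical equation of state exactly, both at high density and at strong coupling with fixed $N_c$. At high density $n$ the energy per baryon is $An^{2/5}+Bn^{1/5}+o(n^{1/5})$, with explicit coefficients, and the number of Fermi surfaces grows at least as $n^{1/10}$.
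\end{abstract}

\maketitle

Cold baryonic matter is a strongly coupled system of fermions. Two effects resist its compression: the repulsion between the baryons and the Pauli principle. Both enter the equation of state (EOS) of nuclei and neutron stars. Since the sign problem keeps lattice simulations out of this regime, it is natural to ask what the gauge/gravity duality says about them.

Harada, Nakamura and Takemoto (HNT)~\cite{HNT} described baryons in the confined phase by a classical Dirac field in the bulk. The chemical potential $\mu$ is then the eigenvalue of a nonlinear equation, which they solved numerically in the Sakai-Sugimoto model~\cite{SS,HRYY} (see also~\cite{HeHarada}). This leaves two questions. 1) A nonlinear eigenvalue problem may have no solution or several. Does the mean field define a single, stable EOS? 2) The classical field puts all the baryons in one state of zero momentum. What is the EOS when they obey the Pauli principle?

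In this paper we answer both questions analytically. We prove existence, uniqueness and stability at all densities for the theory built on the positive-energy modes, and up to an explicit density for the unprojected Dirac equation. We then derive the Pauli term in the EOS of the Sakai-Sugimoto model and show that the number of Fermi surfaces is unbounded.

We first recall what is known. Sachdev~\cite{Sachdev} filled the bulk Dirac levels in a hard-wall geometry and solved the Gauss law by numerical iteration. Gravitational backreaction was added, also numerically, in~\cite{QES}. In electron stars~\cite{HT} the fermions are replaced by a Thomas-Fermi fluid, which corresponds to infinitely many Fermi surfaces~\cite{CLSSZ}. We know of no uniqueness theorem for the holographic equations with quantized levels, and of no proof of their fluid limit.

In the Sakai-Sugimoto model, Rozali {\it et al.}~\cite{Rozali} found the radial distribution of classical point-like baryons and the law $n\propto\mu^{5/2}$. Their baryons have no kinetic energy. A Fermi momentum has been added afterwards to an instanton gas~\cite{Ghoroku}, and recent soliton crystals~\cite{Crystal} omit the kinetic energy as a $1/N_c$ effect; see~\cite{Review} for a review. We shall obtain the solution of~\cite{Rozali} as a limit of the fermionic theory, together with its leading correction.

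Several of our tools come from other fields. Convexity is the standard route to uniqueness for Schr\"odinger-Poisson systems~\cite{Nier}. The positive-energy projection is due to Brown and Ravenhall~\cite{BR}. Coherent states and the division into boxes are used in Thomas-Fermi theory~\cite{Lieb}. The elimination of the lower spinor component, and the comparison of projected and Dirac levels, appear in~\cite{minmax}. The difficulties specific to our problem are a mass that diverges at the boundary, a nonlinear gauge action, and an electrostatic energy much larger than the term we want.

Consider a five-dimensional geometry without a horizon. Its conformal radial coordinate runs over $|w|<w_{\max}$, and it is symmetric under $w\to-w$. We use the probe action of HNT with unit baryon charge,
\begin{equation}
S=\int d^4x\,dw\left[i\bar\Psi\Gamma^M(\partial_M-iA_M)\Psi-m\bar\Psi\Psi+\mathcal L\right].
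\end{equation}
The matter is homogeneous, unpolarized and at zero temperature. The only gauge field is then $a(w)=A_0(w)$, with $a(\pm w_{\max})=\mu$. We assume that $\mathcal L(w,a')$ is even in $a'$ and vanishes at $a'=0$, that the flux $D=\partial\mathcal L/\partial a'$ takes all real values, and that
\begin{equation}
\frac{\partial D}{\partial a'}\ge Z(w)\equiv\frac{\partial D}{\partial a'}\Big|_{a'=0}>0,\quad
R\equiv\int\frac{dw}{Z}<\infty .
\label{convex}
\end{equation}
This includes the Dirac-Born-Infeld (DBI) action used below, if we set $\mathcal L=+\infty$ beyond the critical field.

For a state of definite helicity and momentum $\vec p$, the one-particle Hamiltonian is $h-a$, where
\begin{equation}
h=m(w)\sigma_3+k\sigma_1-i\sigma_2\partial_w,\qquad k=\pm|\vec p\,| .
\end{equation}
The sum over momentum and over $g$ spin-isospin states is $\int_k\equiv(g/4\pi^2)\int_{-\infty}^\infty k^2dk$. We assume that $m>0$ diverges at the boundaries fast enough to make $h$ essentially self-adjoint with a discrete spectrum. The levels of such a one-dimensional problem are nondegenerate. Since $\sigma_1$ anticommutes with $h|_{k=0}$, they are $\pm(k^2+m_j^2)^{1/2}$, where $0<m_1<m_2<\cdots$ are the masses of the baryon and its radial excitations. Let $\Pi_\pm$ project on the two signs, and let $T=|h|$.

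We build the many-body state from all the baryon modes and no antibaryons. The orbitals $\psi_j$ are then the normalized eigenfunctions of
\begin{equation}
H[a]=\Pi_+(h-a)\Pi_+
\end{equation}
on the range of $\Pi_+$, with eigenvalues $E_1(k)\le E_2(k)\le\cdots$. The mean-field equation is the Gauss law
\begin{equation}
D'=\rho\equiv\int_k\sum_j\theta(-E_j)\,\psi_j^\dagger\psi_j ,
\label{gauss}
\end{equation}
and the density is $n=\int\rho\,dw$. Without $\Pi_+$ this is the prescription of~\cite{Sachdev}, to which we return below.

The Gauss law alone bounds the potential energy $v=\mu-a$. As $D$ increases, $v$ rises to a maximum where $D=0$ and then falls. Let $n_\pm$ and $R_\pm$ be the parts of $n$ and $R$ on the two sides of the maximum. From $|v'|\le|D|/Z$ we get $v\le n_\pm R_\pm$, and the geometric mean of these bounds gives
\begin{equation}
0\le v\le nR/4 .
\label{vbound}
\end{equation}

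Our first result answers question 1).

{\em (I) Equation (\ref{gauss}) has exactly one solution for each $\mu$. The density vanishes for $\mu\le m_1$. For $\mu\ge m_1$ it is continuous, strictly increasing and unbounded.}

To prove this, we define the pressure by
\begin{align}
P(\mu)&=\min_a\{F[a]+Q[a]\},\qquad F[a]=\int\mathcal L\,dw, \label{P}\\
Q[a]&=\int_k\sum_j(-E_j)_+=\max_{0\le\gamma\le1}\int_k{\rm Tr}\,(-\gamma H[a]), \label{Q}
\end{align}
where $x_+=\max(x,0)$. The constraint on the density matrix $\gamma(k)$ is the Pauli principle. As a maximum of affine functionals, $Q$ is convex. It is also nonnegative and continuous in the supremum norm. The eigenvalues of $H[a]$ form analytic branches in $k$~\cite{Kato}, each positive at large $|k|$, so zero is an eigenvalue only for a null set of $k$. First-order perturbation theory therefore gives $\delta Q/\delta a=\rho$.

By (\ref{convex}), $F$ is strictly convex and $F\ge\frac12\int Za'^2$. A minimizing sequence is thus bounded and equicontinuous, and the lower semicontinuity of $F$ gives a minimizer $a$. This $a$ also minimizes $F[b]+\int\rho\,b$ over $b$ with $\rho$ held fixed. The only minimizer of the latter is found by integrating $D'=\rho$ and fixing the constant by $\int b'=0$. Hence $a$ solves (\ref{gauss}). Conversely, any solution is a stationary point of the strictly convex functional $F+Q$, so it equals $a$.

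The functional is jointly convex in $(\mu,v)$, so $P(\mu)$ is convex. Varying $\mu$ at fixed $v$ gives a function that touches $P$ from above with slope $n$. It follows that $P$ is differentiable and that $n=dP/d\mu$ is continuous and nondecreasing. If $n$ is the same at two values of $\mu$, then $P$ is linear between them, and the strict convexity of $F$ forces $v$ to be the same. The bands then shift rigidly, which changes $n$ unless $n=0$. Finally, (\ref{vbound}) shows that $n=0$ requires $a=\mu$, which is a solution precisely for $\mu\le m_1$. It also shows that $n$ cannot stay bounded as $\mu\to\infty$. This proves (I).

The dilute limit follows from (\ref{vbound}) as well. Let $\psi_0$ be the vacuum mode of mass $m_1$ at $k=0$. At nonzero $k$ it mixes with $\sigma_1\psi_0$, which adds to its density a term odd in both $k$ and $w$. By uniqueness $v$ is even, so $E_1=(k^2+m_1^2)^{1/2}-\mu+\int v|\psi_0|^2+O(n^2)$ and $\rho=n|\psi_0|^2+O(n^2)$. With $n=gk_F^3/6\pi^2$, we obtain
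\begin{equation}
\mu=\sqrt{m_1^2+k_F^2}+n\int\frac{dw}{Z}\Big(\int_0^w|\psi_0|^2\Big)^2+o(n).
\end{equation}
This is the Fermi energy plus a vector repulsion of the Walecka type~\cite{Walecka}. The HNT ansatz lacks the Fermi energy, which dominates near the onset.

We next remove the projection and fill the upper branch of $h+v$ up to $\mu$. Virtual transitions to the Dirac sea now work against convexity, but the gauge field compensates for them over a finite range.

{\em (II) For $0<n<n_*\equiv16m_1/3R$ the unprojected equations have exactly one solution, and $\mu$ increases strictly with $n$.}

For any $v$ obeying (\ref{vbound}), the upper levels $e_j(k)$ of $h+v$ are separated from the sea by at least $\Gamma=2m_1-nR/4>0$. Filling them to the density $n$ and solving the Gauss law maps the convex set (\ref{vbound}) continuously into an equicontinuous subset of itself. Schauder's fixed-point theorem gives a solution.

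Take two solutions $(v,\mu,n)$ and $(\tilde v,\tilde\mu,\tilde n)$ with $\tilde n\le n<n_*$. Put $\delta=\tilde v-v$ and $\omega=\max\delta-\min\delta$. Let $\mathcal E[\,\cdot\,]=\int_k\sum_{j\le N(k)}e_j$, where $N(k)$ is the filling of the first solution, and define $\tilde{\mathcal E}$ with the filling of the second. We apply second-order perturbation theory at each point of the segment from $v$ to $\tilde v$. Transitions among filled levels cancel, and those to higher levels lower the energy. Those to the sea raise it by at most $\omega^2/4\Gamma$ per particle, since $\delta$ is within $\omega/2$ of a constant. Taylor's formula gives
\begin{equation}
\mathcal E[\tilde v]\le\mathcal E[v]+\int\rho\,\delta+\frac{n\omega^2}{4\Gamma}.
\end{equation}
The second filling is optimal for $\tilde v$, so $\tilde{\mathcal E}[\tilde v]-\tilde\mu\tilde n\le\mathcal E[\tilde v]-\tilde\mu n$. We add these inequalities to the pair with the two solutions exchanged. The Gauss law and (\ref{convex}) give $\int(\tilde\rho-\rho)\delta\ge\int Z\delta'^2\ge4\omega^2/R$, where we used $\int|\delta'|\ge2\omega$. The sum is
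\begin{equation}
(\tilde\mu-\mu)(\tilde n-n)\ge\Big(\frac4R-\frac{n}{2\Gamma}\Big)\omega^2 .
\end{equation}
The bracket is positive for $n<n_*$. If $\omega>0$, then $\mu$ and $n$ change in the same direction. If $\omega=0$, the two solutions fill the same bands. This proves (II). The proof also applies when all the baryons occupy the level $e_1(0)$, which is the HNT equation for unpolarized matter.

We now turn to question 2) in the Sakai-Sugimoto model with the baryon field of~\cite{HRYY}. We take $N_f=2$ and $g=4$, and use units with $M_{\rm KK}=1$. The variable $u=U/U_{\rm KK}$ obeys $u'^2=\frac49(u^3-1)$ and $u''=\frac23u^2$, with $u(0)=1$. The mass and the DBI Lagrangian are
\begin{align}
m&=m_0u+m_e,\qquad m_0=\frac{\lambda N_c}{27\pi},\\
\mathcal L&=\kappa uE_c^2\Big(1-\sqrt{1-a'^2/E_c^2}\Big),
\end{align}
where $\kappa=m_0/2\pi^2N_c^2$ and $E_c=2m_0u^{3/2}$. The constant $m_e\ge0$ allows for a Coulomb self-energy.

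Here $Z=\kappa u$ and $R=\pi/\kappa$. HNT use $\lambda N_c=50$ and $M_{\rm KK}=949$~MeV. With $N_c=3$ this gives $n_*\simeq3.9\,m_1n_0$, where $n_0=0.16~{\rm fm}^{-3}$. Since $m_1\ge m_0\simeq0.59$, statement (II) holds at least up to $2.3\,n_0$. This covers the densities of all the charge profiles shown in~\cite{HNT}.

Our reference configuration is the classical solution $a_c$ of~\cite{Rozali}. Its charge fills a region $|w|\le w_*$, or $u\le u_*$, in which the forces balance and $a_c=m$. The flux $D_c$ is constant outside, where $a_c<m$. The Gauss law gives
\begin{align}
\rho_c&=\frac23\kappa m_0\,\frac{u^{3/2}(40u^6-8u^3-5)}{(8u^3+1)^{3/2}}\,\theta(u_*-u),\label{rhoc}\\
n_c&=4\kappa m_0u_*^{5/2}\zeta^{-1/2},\qquad\zeta=\frac{8u_*^3+1}{u_*^3-1},\\
\mu&=m(w_*)+\int_{u_*}^\infty\frac{3m_0\,du}{\sqrt{(1-u^{-3})(1+\zeta u^5/u_*^5)}} .\label{muc}
\end{align}
The classical pressure is $P_c=F[a_c]=\int n_c\,d\mu$. We define a local Fermi momentum, a local Fermi energy and a total kinetic energy by
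\begin{equation}
\rho_c=\frac{g\,p_F^4}{32\pi^2},\quad V_F=\frac{p_F^2}{2m},\quad\Delta=\frac23\int\rho_cV_F\,dw .
\label{Delta}
\end{equation}

{\em (III) Fix $N_c$, $m_e$ and $u_1>1$. Let $m_0\ge1/2$ and $u_*\ge u_1$, with $\mu$ given by (\ref{muc}). As $\mathcal N\equiv(m_0^2u_*)^{1/4}\to\infty$, the solution of (\ref{gauss}) has the pressure}
\begin{equation}
P=P_c-\Delta\,[1+o(1)] ,
\label{main}
\end{equation}
{\em and at least a constant times $\mathcal N$ Fermi surfaces.}

The limit covers high density at fixed coupling, and also strong coupling at any fixed $n/\lambda^2$. Below, $\lesssim$ and $\asymp$ denote bounds up to constants independent of $m_0$ and $u_*$. From (\ref{rhoc})--(\ref{Delta}) we have $\kappa\asymp m_0$ and, for $u<u_*$,
\begin{gather}
\rho_c\asymp m_0^2u^3,\quad|\rho_c'|\lesssim m_0^2u^{7/2},\quad V_F\asymp u^{1/2},\notag\\
\mu\asymp m_0u_*,\quad n_c\asymp m_0^2u_*^{5/2},\quad\Delta\asymp m_0^2u_*^3 .
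\label{scales}
\end{gather}
Also $d\mu/du_*\asymp m_0$ and $P_c\asymp\mathcal N^2\Delta$. Near $w_*$ the background varies on the length $L=u_*^{-1/2}$, and $p_F\asymp\mathcal N/L$.

The proof rests on two operator bounds. We have $h^2=k^2-\partial_w^2+m^2+\sigma_1m'$ and $|m'|\le0.46\,m^2/m_0$. Hence $m^2\le c^2T^2$ with $c^{-2}=1-0.46/m_0$. The square root is operator monotone, so $m\le cT$ as well. In the same way $T\ge(k^2+W^2)^{1/2}$, where $W=m-|m'|/m$. Where $m>c^2\mu$ we have $W>\mu\ge a_c$. Elsewhere $u\lesssim u_*$ and $W\ge a_c-Cu_*^{1/2}$ for a constant $C$. Since $(k^2+x^2)^{1/2}-x$ decreases with $x$, we obtain the first bound,
\begin{equation}
T-a_c\ge\sqrt{k^2+\mu^2}-\mu-Cu_*^{1/2}.
\label{kbound}
\end{equation}

The second bound controls the mixing of the two signs of energy by a potential $b(w)$ with $|b'|\le\alpha\,m^{3/2}$. Let $\psi$ and $\eta$ be finite sums of positive and negative modes, and put $\psi_s=e^{-sT}\psi$, $\eta_s=e^{-sT}\eta$. From $[h,b]=-i\sigma_2b'$ we find
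\begin{equation}
\langle\eta|b|\psi\rangle=\int_0^\infty ds\,\langle\eta_s|i\sigma_2b'|\psi_s\rangle .
\end{equation}
The modulus of the integrand is at most $\alpha\|m\eta_s\|\|m^{1/2}\psi_s\|\le\alpha c^{3/2}\|T\eta_s\|\|T^{1/2}\psi_s\|$. The Schwarz inequality in $s$ bounds the integral by $\frac12\alpha c^{3/2}\|T^{1/2}\eta\|\|\psi\|$. Therefore
\begin{equation}
2|\langle\eta|b|\psi\rangle|\le\tfrac12\langle\eta|T|\eta\rangle+\tfrac12\alpha^2c^3\|\psi\|^2 ,
\label{mix}
\end{equation}
which extends by continuity to all states of finite energy. For $|b'|\le E_c$ the last coefficient can be taken to be $C_0=2c^3/m_0$.

We first bound $P$ from below with a trial Fermi sea. Let $\ell=L\mathcal N^{-4/5}$. Choose a smooth, real, even $\chi$ supported in $[-\ell,\ell]$, with $\|\chi\|=1$ and $\|\chi'\|\lesssim1/\ell$. Let $\bar m=m*\chi^2$, which is at least $m$ because $m$ is convex. We use the wave packets
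\begin{equation}
\xi(w)=\chi(w-y)\,e^{ipw}z ,
\end{equation}
where $z$ is the unit eigenvector of $\bar m(y)\sigma_3+k\sigma_1+p\sigma_2$ with eigenvalue $e=(\bar m^2+k^2+p^2)^{1/2}$. We fill those with $k^2+p^2<p_F^2(y)$, so that $\gamma=\int\frac{dy\,dp}{2\pi}|\xi\rangle\langle\xi|$ over this region. The completeness of the scalar packets gives $0\le\gamma\le1$. The density of $\gamma$ is $\rho_\gamma=\rho_c*\chi^2$. Since $\langle\xi|h|\xi\rangle=e\le\bar m+(k^2+p^2)/2m(y)$,
\begin{equation}
\int_k{\rm Tr}\,\gamma h\le\int m\rho_\gamma+\Delta .
\label{trial}
\end{equation}

The packets must still be projected. Write $\psi=\Pi_+\xi$, $\eta=\Pi_-\xi$ and
\begin{align}
r\equiv(h-m)\xi&=(e-\bar m)\xi+(m-\bar m)(\sigma_3-1)\xi\notag\\
&\quad-i\sigma_2\chi'e^{ipw}z ,
\end{align}
with $\bar m=\bar m(y)$. The three terms have norms $\lesssim V_F$, $\ell u^{1/2}p_F$ and $1/\ell$, and each of these is $\lesssim1/\ell$. Now apply (\ref{mix}) to the identity $\langle\eta|T+m|\eta\rangle=-\langle\eta|r\rangle-\langle\eta|m|\psi\rangle$. This gives
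\begin{equation}
\langle\eta|T|\eta\rangle\lesssim\|m^{-1/2}r\|^2+C_0\lesssim\frac1{m(y)\ell^2}.
\end{equation}

Let $a$ be the true solution and $b=\min(a,\beta m)$, where $\beta>1$ is a constant to be chosen. Then $b\le\beta cT$, and (\ref{mix}) holds with $\alpha^2\lesssim1/m_0$. Hence
\begin{align}
&\langle\psi|h-b|\psi\rangle-\langle\xi|h-b|\xi\rangle\notag\\
&\qquad=2\,{\rm Re}\langle\eta|b|\psi\rangle+\langle\eta|T+b|\eta\rangle\lesssim\frac1{m(y)\ell^2}.
\end{align}
The sum of this bound over the packets is $\ell^{-2}\int\rho_c/m\asymp\Delta\mathcal N^{-2/5}$.

Now put $\delta=a-a_c$ and $X=\kappa\int u\delta'^2$. By (\ref{convex}), $F[a]\ge P_c-\int\rho_c\delta+X/2$. We use $Q[a]\ge Q[b]$ and insert $\gamma$ in (\ref{Q}). With (\ref{trial}) this yields
\begin{align}
P&-P_c+\Delta\ge\frac X2+\int(\rho_\gamma-\rho_c)\delta-\int\rho_\gamma(a-\beta m)_+\notag\\
&-\int\rho_\gamma(m-a_c)-O(\Delta\mathcal N^{-2/5}).
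\label{three}
\end{align}

We estimate the three integrals in turn. After an integration by parts, the first is at least $-X/8-2\int(D_c*\chi^2-D_c)^2/\kappa u$. The difference of fluxes is $\lesssim\ell m_0^2u_*^3$ within a distance $\ell$ of $\pm w_*$. It is $\lesssim\ell^2m_0^2u^{7/2}$ further inside and zero further outside. The flux integral is therefore $\lesssim m_0^3u_*^5\ell^3\asymp\Delta\mathcal N^{-2/5}$.

For the second integral, $a_c\le m$ implies $(a-\beta m)_+\le\delta^2/[4(\beta-1)m]$, and $\rho_\gamma/m\lesssim\kappa u^2$. The identity $\frac23\int u^2\delta^2=-2\int u'\delta\delta'$ and $|u'|\le\frac23u^{3/2}$ give the Hardy inequality $\int u^2\delta^2\le4\int u\delta'^2$. Thus the second integral is at most $X/8$ for a sufficiently large constant $\beta$.

In the third integral only $w_*<|w|<w_*+\ell$ contributes. The function $m-a_c$ vanishes at $w_*$ with its first derivative, so it is $\lesssim m_0u_*^2\ell^2$ there. This integral is again $\lesssim m_0^3u_*^5\ell^3$. Altogether,
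\begin{equation}
P\ge P_c-\Delta-O(\Delta\mathcal N^{-2/5}).
\label{lower}
\end{equation}

For the opposite bound we need to count levels. Let $\nu(\cdot)$ be the number of negative eigenvalues. Let $b>0$ be bounded, with $|b'|\le E_c$, and let $\nu_D$ be the number of levels of $h-tb$ that cross zero for $0<t<1$. We claim that
\begin{equation}
\nu(H[b]+C_0)\le\nu_D\le\nu(H[b]-C_0).
\label{count}
\end{equation}
Indeed, (\ref{mix}) gives $H_-\le h-b\le H_+$, where
\begin{equation}
H_\pm=\Pi_+(h-b\pm C_0)\Pi_+-\Pi_-\big[(1\mp\tfrac12)T+b\big]\Pi_- .
\end{equation}
All convex combinations of $h$, $h-b$ and $H_\pm$ have the same domain and a discrete spectrum. The net number of levels that cross zero along a path among them depends only on its ends~\cite{flow}. On the straight path from $h$ to $H_\pm$ the lower block stays negative, so $\nu(H[b]\pm C_0)$ levels cross downwards. From $H_+$ to $h-b$, and from there to $H_-$, no level rises. This proves (\ref{count}).

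Equation (\ref{count}) also measures the effect of the projection. In a given positive potential, it changes the filling no more than a shift of $\mu$ by $C_0=O(1/\lambda N_c)$.

Eliminating the lower component of a zero mode of $h-tb$ gives a zero mode of the form
\begin{equation}
S_t(\phi)=\int dw\Big[\frac{|\phi'+k\phi|^2}{m+tb}+(m-tb)|\phi|^2\Big].
\end{equation}
This form is positive at $t=0$ and decreases strictly with $t$. Each crossing thus produces a negative eigenvalue of $S_1$, and $\nu_D\le\nu(S_1)$.

We now insert in (\ref{P}) the trial potential $a_t=a_c+V-C_0$, whose boundary value is $\mu-C_0$. Here $V=f(u/u_*)V_F$, where $0\le f\le1$ is smooth with compact support in $(0,1)$. Constants may now depend on $f$. On the support of $V$ we have $|V'|\lesssim u_*\asymp E_c/\mathcal N^2$, while $|a_c'|\le E_c/3$ everywhere. We may therefore expand the DBI action:
\begin{equation}
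F[a_t]=P_c-\int\rho_cV+O(\Delta/\mathcal N^2).
\end{equation}
For the fermions, $Q[a_t]=\int_0^\infty dE\int_k\nu(H[a_t]+E)$. By (\ref{kbound}), only $E\lesssim u_*^{1/2}$ and $|k|\lesssim\mathcal N/L$ contribute. With $b=a_c+(V-E)_+$ we have $H[a_t]+E\ge H[b]+C_0$, so the integrand is at most $\nu(S_1)$.

Divide the support of $V$ into $J$ intervals of length $l\lesssim L/J$, and let $\phi$ be discontinuous at their ends. This can only increase $\nu(S_1)$. Outside these intervals the form is nonnegative. On one interval, let $\hat M$ and $\hat V$ be the maxima of $2m+V$ and $V$. With free ends, $\int|\phi'+k\phi|^2$ has the eigenvalues $0$ and $k^2+(\pi j/l)^2$, $j\ge1$. The interval therefore has at most
\begin{equation}
1+\frac l\pi\big[\hat M(\hat V-E)-k^2\big]_+^{1/2}
\end{equation}
negative modes. After integration over $E$ and $k$, the first term gives $O(\Delta/\mathcal N)$ and the second gives $gl\hat M^2\hat V^3/96\pi^2$. The latter terms form a Riemann sum, and so
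\begin{equation}
Q[a_t]\le\frac g{24\pi^2}\int m^2V^3+O\Big(\frac\Delta J+\frac{J\Delta}{\mathcal N}\Big).
\end{equation}
We choose $J\asymp\mathcal N^{1/2}$ and use $\rho_c=gm^2V_F^2/8\pi^2$ to get
\begin{equation}
P(\mu-C_0)\le P_c(\mu)-\int\rho_cV_F\big(f-\tfrac13f^3\big)+o(\Delta).
\end{equation}
As $f\to1$, the ratio of the integral to $\Delta$ tends to one uniformly, by (\ref{scales}). Replacing $\mu$ by $\mu+C_0$ increases $\Delta$, and it increases $P_c$ only by $O(C_0n_c)=O(\Delta/\mathcal N^2)$. Together with (\ref{lower}) this proves (\ref{main}).

Since $P$ is convex, its slope lies between its difference quotients. Taking steps $\pm\mu/\mathcal N$, we find $n=n_c[1+O(1/\mathcal N)]$. The energy density is $\epsilon(n)=\max_\mu(\mu n-P)$, and $\epsilon_c(n)$ is defined likewise with $P_c$. The ratio of the two maximizers tends to one. Evaluating each function at the maximizer of the other gives
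\begin{equation}
\epsilon(n)=\epsilon_c(n)+\Delta\,[1+o(1)] .
\label{energy}
\end{equation}

It remains to count the Fermi surfaces. Let $\gamma$ now project on the filled states of the true solution. Since $a$ minimizes $F[b]+\int\rho\,b$,
\begin{equation}
\int_k{\rm Tr}\,\gamma(T-a_c)=F[a]+\int\rho\,\delta-P\le P_c-P .
\end{equation}
The right side is $\lesssim nu_*^{1/2}$. By (\ref{kbound}), the average of $(k^2+\mu^2)^{1/2}-\mu$ over the baryons is then $\lesssim u_*^{1/2}$. At least half of them therefore have $|k|\lesssim\mathcal N/L$. One band holds a density $\lesssim(\mathcal N/L)^3$ of such baryons, whereas $n\asymp\mathcal N(\mathcal N/L)^3$. The number of occupied bands is thus at least a constant times $\mathcal N$. Each band is empty at large $|k|$, so each has a Fermi surface. This completes the proof of (III).

At high density the EOS becomes elementary. We restore $M_{\rm KK}$ and put $\bar n=\lambda^2M_{\rm KK}^3/(729\sqrt2\,\pi^4)$. Equations (\ref{rhoc})--(\ref{muc}) give $n_c=\bar nu_*^{5/2}[1+O(u_*^{-3})]$ and $\mu=c_1m_0u_*+O(1)$, and $\rho_c\simeq\frac56\bar nM_{\rm KK}u^3$ at large $u$. Then (\ref{energy}) reads
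\begin{equation}
\frac\epsilon n=\frac57c_1m_0\Big(\frac n{\bar n}\Big)^{2/5}+c_2\frac{M_{\rm KK}}{N_c}\Big(\frac n{\bar n}\Big)^{1/5}+o(n^{1/5}),
\end{equation}
with
\begin{align}
c_1&=1+3\int_1^\infty\frac{dt}{\sqrt{1+8t^5}}\simeq1.70,\notag\\
c_2&=\frac5{18}\Big(\frac{10\sqrt2}3\Big)^{1/2}\simeq0.60 .
\end{align}
The first term is the classical law of~\cite{Rozali}. The second is the cost of the Pauli principle. It grows more slowly than the $n^{1/3}$ of a free relativistic gas, because the baryons move towards the boundary, where they are heavy, and spread over more and more bands.

The matter therefore passes through infinitely many Lifshitz transitions as it is compressed. By (I) the density is continuous at all of them. They are a Fermi-liquid counterpart of the layering transitions of instanton crystals~\cite{popcorn}.

These results concern the mean-field model, in which the baryons are point-like and interact only through the $U(1)$ field. They do not control exchange terms, non-Abelian forces or string corrections. For the HNT parameters $\mathcal N$ is of order one near $n_0$, so (I) and (II) apply there but (III) need not be accurate. Uniqueness for the unprojected equations above $n_*$ remains open. Statements (I) and (II) exclude a first-order onset, so nuclear saturation requires the effects left out here.

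\end{document}
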